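\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,parskip,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\tcd}{\mathsf{TCD}}
\newcommand{\tmcp}{\mathsf{TMCP}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
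\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title{From synthetic to distributional timelike Ricci curvature bounds\\ for continuous Geroch--Traschen metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that synthetic timelike lower Ricci curvature bounds imply the corresponding distributional bounds on every strongly causal spacetime whose metric is continuous and has locally square integrable Christoffel symbols. We also prove that a metric of this regularity satisfies the distributional strong energy condition whenever it is a locally uniform limit of smooth metrics satisfying the strong energy condition.
\end{abstract}

\tableofcontents

\section{Introduction}

The strong energy condition of Hawking and Penrose is a lower bound on the Ricci tensor in timelike directions. For a Lorentzian metric that is not $C^2$, there are two established ways to formulate such a bound.

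The first one uses distributions. Geroch and Traschen \cite{GT} showed that the curvature of a locally bounded, uniformly non-degenerate metric in $W^{1,2}_{\rm loc}$ is a well-defined distribution (see also \cite{LM}). The exponent $2$ is dictated by the terms that are quadratic in the Christoffel symbols.

The second one uses optimal transport. McCann \cite{McC} and Mondino-Suhr \cite{MS} characterised timelike lower Ricci bounds on smooth spacetimes through convexity properties of an entropy. Cavalletti and Mondino \cite{CM} then introduced the timelike curvature-dimension condition $\tcd^e_q(K,N)$ and the weaker timelike measure contraction property $\tmcp^e(K,N)$ on the Lorentzian pre-length spaces of Kunzinger-S\"amann \cite{KS}. These conditions involve only the time separation and a reference measure.

The compatibility of the two approaches below $C^2$ has been raised as an open problem in \cite{KOV,BC,BSC}. In Riemannian signature, after the work of Kunzinger, Oberguggenberger and Vickers \cite{KOV}, it was settled by Mondino and Ryborz \cite{MR} for metrics in $C^0\cap W^{1,2}_{\rm loc}$. Their proof passes through the heat flow and the Bochner inequality on $\mathsf{RCD}$ spaces. In Lorentzian signature, distributional bounds were shown to imply the timelike measure contraction property by Braun-Calisti \cite{BC} for $C^1$ metrics and by Braun-S\'alamo Candal \cite{BSC} for locally Lipschitz metrics. The implication from synthetic to distributional bounds is left open in \cite{BC}, and we have not found it in the literature for any regularity below $C^2$. We prove it here at the regularity of \cite{MR}.

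Let $M$ be a smooth manifold of dimension $n\geq2$ and let $K\in\R$. For a weight $V$ and $N\in[n,\infty]$, we write
\[
\Ric_N:=\Ric+\mathrm{Hess}\,V-\frac{\di V\otimes\di V}{N-n}.
\]
If $N=n$, the weight is required to be constant and the last term is omitted. Our main results are the following.

\begin{maintheorem}\label{thm1}
Let $(M,g)$ be a strongly causal spacetime with $g\in C^0\cap W^{1,2}_{\rm loc}$, and let $V\in C^0\cap W^{1,2}_{\rm loc}(M)$. Assume that $(M,\ell_g,e^{-V}\vol_g)$ satisfies $\tcd^e_q(K,N)$ for some $q\in(0,1)$ and $N\in[n,\infty]$. Then $\Ric_N$ is a tensor valued Radon measure, and $\Ric_N\geq K$ in timelike directions in the sense of distributions.
\end{maintheorem}

When $N$ is the dimension, it is enough to contract towards points.

\begin{maintheorem}\label{thm2}
Let $(M,g)$ be a strongly causal spacetime with $g\in C^0\cap W^{1,2}_{\rm loc}$. If $(M,\ell_g,\vol_g)$ satisfies $\tmcp^e(K,n)$, then $\Ric$ is a tensor valued Radon measure, and $\Ric\geq K$ in timelike directions in the sense of distributions.
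\end{maintheorem}

The third result has a purely classical statement.

\begin{maintheorem}\label{thm3}
Let $g_j$ be smooth Lorentzian metrics on $M$ with $\Ric_{g_j}(v,v)\geq-Kg_j(v,v)$ for all $g_j$-timelike vectors $v$. Assume that $g_j$ converges locally uniformly to a Lorentzian metric $g\in C^0\cap W^{1,2}_{\rm loc}$. Then $\Ric_g$ is a tensor valued Radon measure, and $\Ric_g\geq K$ in timelike directions in the sense of distributions.
\end{maintheorem}

Theorem \ref{thm3} needs no bound on the derivatives of $g_j$ and no causality condition, and it applies in particular to limits of vacuum solutions. Mondino, Ryborz and S\"amann \cite{MRS} proved it for smooth limits of uniformly globally hyperbolic sequences. For continuous limits whose maximisers have a causal character, they obtained a synthetic bound. We make no claim on the implication from distributional to synthetic bounds.

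In all three theorems the modulus of continuity of $g$ is arbitrary. We do not exclude causal bubbles \cite{CG}, and we assume nothing about branching or about the causal character of maximisers. The regularity theory for maximisers of Lipschitz metrics \cite{LLS} is not available, and a maximiser parametrised by proper time could even jump. We deal with this in three steps:
\begin{itemize}
\item At a small scale $r$, the curvature assumption provides a measure on maximisers whose time marginals obey a sharp density bound (Lemma \ref{lem:plans}). A maximiser along which the maximal function of $\nabla g$ is small in $L^2$ is uniformly timelike and solves the geodesic equation (Lemmas \ref{lem:reg} and \ref{lem:geo}). The mass of the remaining maximisers is quadratic in $\nabla g$.
\item We linearise the density bound around Minkowski space. The linear term is the Ricci tensor paired with an explicit test tensor, and the error is again quadratic in $\nabla g$ (Proposition \ref{prop:lin}).
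\item We apply this in approximate normal coordinates around every point and integrate over the point. The errors add up to $o(r^2)$, whereas curvature enters at order $r^2$ (Proposition \ref{prop:loc}).
\end{itemize}

Section \ref{sec2} recalls the two notions of curvature bounds and constructs intermediate measures of bounded density. Section \ref{sec3} studies maximisers, and Section \ref{sec4} contains the linearisation. The three theorems are proved in Section \ref{sec5}.

\subsection*{Notation}
The signature is $(-,+,\ldots,+)$, and $|v|_g:=\sqrt{-g(v,v)}$ for causal $v$. The length of a causal curve $\sigma$ is $L_g(\sigma)$. On $\R^n$, the symbols $|\cdot|$, $\nabla$ and $B_\rho(x)$ refer to the Euclidean structure, and $B_\rho:=B_\rho(0)$. Bilinear forms carry the operator norm. We write $\eta$ for the Minkowski metric, $[x,y]$ for the segment from $x$ to $y$, and
\[
e:=(1,0,\ldots,0),\qquad \cC:=\{v\in\R^n:|v|\leq2v^0\}.
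\]
The set of dyadic rationals in $[0,1]$ is $\D$. Repeated indices are summed.

\section{Distributional and synthetic timelike Ricci curvature bounds}\label{sec2}

Let $g$ and $V$ be in $C^0\cap W^{1,2}_{\rm loc}$, and let $\mm:=e^{-V}\vol_g$. In a chart, we have $\mm=e^{-W}\di x$ with
\[
W:=V-\log\sqrt{|\det g|},\qquad \Gamma^k_{kj}=\partial_j(V-W).
\]
The distribution $\Ric_N$ acts on a compactly supported, symmetric, Lipschitz tensor density $\Theta=(\Theta^{ij})$ by
\begin{align}\label{eq:pairing}
\cR[\Theta]:=-\int\Big(\Gamma^k_{ij}\partial_k\Theta^{ij}+\partial_iW\partial_j\Theta^{ij}\Big)\di x-\int\Big(\Gamma^k_{ij}\partial_kW+\Gamma^k_{il}\Gamma^l_{jk}+\frac{\partial_iV\partial_jV}{N-n}\Big)\Theta^{ij}\,\di x.
\end{align}
This pairing is invariant under smooth changes of coordinates, as one sees by mollifying $g$ and $V$. It does not change if $g$ is multiplied by a positive constant or if a constant is added to $V$.

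\begin{definition}
We say that \emph{$\Ric_N\geq K$ in timelike directions in the sense of distributions} if $\Ric_N(X,X)+Kg(X,X)$ is a non-negative distribution for every smooth timelike vector field $X$ on an open subset of $M$.
\end{definition}

Let $g$ be time oriented. The time separation $\ell(x,y)=\ell_g(x,y)$ is the supremum of $L_g$ over the Lipschitz, future directed causal curves from $x$ to $y$. Constant curves are allowed, and $\sup\emptyset=-\infty$. Fix $q\in(0,1)$. For probability measures $\mu_0,\mu_1$, we set
\[
\ell_q(\mu_0,\mu_1):=\sup_\pi\Big(\int\ell^q\,\di\pi\Big)^{1/q},
\]
where $\pi$ ranges over the couplings concentrated on $\{\ell\geq0\}$. A coupling attaining the supremum is \emph{optimal}. A probability measure $\mu$ is \emph{$t$-intermediate} if
\[
\ell_q(\mu_0,\mu)\geq t\,\ell_q(\mu_0,\mu_1)\quad\text{and}\quad\ell_q(\mu,\mu_1)\geq(1-t)\,\ell_q(\mu_0,\mu_1).
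\]
The entropy is $\Ent(\mu):=\int\rho\log\rho\,\di\mm$ if $\mu=\rho\mm$, and $+\infty$ otherwise.

For $\kappa<\pi^2$, let $\sigma^t_\kappa:=\sin(t\sqrt\kappa)/\sin\sqrt\kappa$, with the usual meaning for $\kappa\leq0$. The value for $\kappa\geq\pi^2$ is $+\infty$ and will not occur below. For $b_0,b_1\geq0$, define
\[
\sfb^t_k(b_0,b_1):=\begin{cases}\big(\sigma^{1-t}_{k/N}\,b_0^{1/N}+\sigma^t_{k/N}\,b_1^{1/N}\big)^N&\text{if }N<\infty,\\ b_0^{1-t}\,b_1^t\,e^{kt(1-t)/2}&\text{if }N=\infty.\end{cases}
\]
This expression is $1$-homogeneous in $(b_0,b_1)$ and non-decreasing in $b_0$, $b_1$ and $k$. The function $b(t):=\sfb^t_k(b_0,b_1)$ solves $(b^{1/N})''=-\frac kNb^{1/N}$, respectively $(\log b)''=-k$. Hence
\begin{align}\label{eq:semigroup}
b\big((1-u)s+ut\big)=\sfb^u_{k(t-s)^2}\big(b(s),b(t)\big)\qquad\text{for }s,t,u\in[0,1].
\end{align}

\begin{definition}[cf.\ \cite{CM}]\label{def:tcd}
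We consider pairs of compactly supported probability measures $\mu_0,\mu_1$ such that $\ell$ is bounded above on the product of the supports and some optimal coupling is concentrated on $\{\ell>0\}$. The space $(M,\ell,\mm)$ satisfies $\tcd^e_q(K,N)$ if, for every such pair with finite entropies and every $t\in(0,1)$, there are an optimal coupling $\pi$ and a $t$-intermediate measure $\mu_t$ with
\begin{align}\label{eq:tcd}
e^{-\Ent(\mu_t)}\geq\sfb^t_k\big(e^{-\Ent(\mu_0)},e^{-\Ent(\mu_1)}\big),\qquad k=K\int\ell^2\,\di\pi.
\end{align}
For $N<\infty$, it satisfies $\tmcp^e(K,N)$ if the same holds for every such pair in which $\mu_0$ has finite entropy and $\mu_1$ is a Dirac mass.
\end{definition}

The definitions in \cite{CM} ask in addition that the measures $\mu_t$ form a geodesic, so they imply the ones above.

For the rest of this section, $J\subset M$ is a compact, causally convex set such that $\ell$ is upper semicontinuous and bounded above on $J\times J$. All measures are supported in $J$. Then optimal couplings exist whenever $\ell_q\geq0$, and $\ell_q$ is upper semicontinuous. The $t$-intermediate measures of a causally related pair form a compact convex set.

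\begin{lemma}\label{lem:chain}
Let $0=t_0<\ldots<t_m=1$, and assume that $\ell_q(\mu_{t_{i-1}},\mu_{t_i})\geq(t_i-t_{i-1})\ell_q(\mu_0,\mu_1)>0$ for all $i$. Glue arbitrary optimal couplings of consecutive measures to obtain random points $\gamma_{t_0},\ldots,\gamma_{t_m}$. Then the law of $(\gamma_0,\gamma_1)$ is optimal, and almost surely
\[
\ell(\gamma_{t_i},\gamma_{t_j})=(t_j-t_i)\,\ell(\gamma_0,\gamma_1)\qquad\text{for all }i<j.
\]
\end{lemma}
\begin{proof}
Put $h_i:=t_i-t_{i-1}$ and $\ell_i:=\ell(\gamma_{t_{i-1}},\gamma_{t_i})$. The reverse triangle inequality and concavity give
\[
\ell(\gamma_0,\gamma_1)^q\geq\Big(\sum_i\ell_i\Big)^q\geq\sum_ih_i(\ell_i/h_i)^q.
\]
The right hand side has expectation at least $\ell_q(\mu_0,\mu_1)^q$. Hence the law of $(\gamma_0,\gamma_1)$ is optimal and equality holds almost surely. Strict concavity yields $\ell_i=h_i\ell(\gamma_0,\gamma_1)$, and the reverse triangle inequality gives the other identities.
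\end{proof}

The argument for the next lemma is due to Rajala \cite{Raj}. Lorentzian versions can be found in \cite{Bgood,Octet}. We include it because $\ell$ need not be continuous here.

\begin{lemma}\label{lem:rajala}
Assume $\tcd^e_q(K,N)$ and let $\mu_i\leq\mm/b_i$ for $i=0,1$. Alternatively, assume $\tmcp^e(K,N)$, let $\mu_0\leq\mm/b_0$, let $\mu_1$ be a Dirac mass, and put $b_1:=0$. Suppose that $\ell_q(\mu_0,\mu_1)>0$ and that every optimal coupling is concentrated on $\{\ell>0,\ K\ell^2\geq k\}$, where $k<N\pi^2$. Then for each $t\in(0,1)$ there is a $t$-intermediate measure $\mu\leq\mm/b$, where $b:=\sfb^t_k(b_0,b_1)$.
\end{lemma}
\begin{proof}
For $\mu=\rho\mm+\mu^s$, consider the convex and lower semicontinuous functional
\[
\mathcal F(\mu):=(\mu-\mm/b)^+(J)=1-\int\min(\rho,1/b)\,\di\mm.
\]
It attains its minimum on the $t$-intermediate measures. A countable convex combination of minimisers with positive weights is a minimiser. By the equality case of Jensen's inequality, its set $\{\rho>1/b\}$ contains the corresponding set of each summand, up to null sets. We can therefore choose a minimiser $\mu$ for which $U:=\{\rho>1/b\}$ has maximal measure.

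Suppose that $\mathcal F(\mu)>0$, and let $Z$ be an $\mm$-null set carrying $\mu^s$. Then $\mu(U\cup Z)>\mm(U)/b$. Hence, for some $s>0$, the set $U':=\{\rho>1/b+s\}\cup Z$ has mass $\kappa:=\mu(U')>\mm(U)/b$.

Take $(\gamma_0,\gamma_t,\gamma_1)$ as in Lemma \ref{lem:chain}, and let $\mu_i'\leq\mu_i/\kappa$ be the law of $\gamma_i$ conditioned on $\gamma_t\in U'$. The conditioned coupling is optimal. Replacing it by any optimal coupling of $\mu_0',\mu_1'$ produces an optimal coupling of $\mu_0,\mu_1$. So all optimal couplings of $\mu_0',\mu_1'$ are concentrated on $\{\ell>0,\ K\ell^2\geq k\}$. As $e^{-\Ent(\mu_i')}\geq\kappa b_i$, Jensen's inequality and \eqref{eq:tcd} give a $t$-intermediate measure $\mu'$ for this pair whose density $\rho'$ satisfies
\begin{align}\label{eq:spread}
\mm(\{\rho'>0\})\geq\kappa b>\mm(U).
\end{align}
For small $\epsilon>0$, the measure $\mu+\epsilon(\kappa\mu'-\mu|_{U'})$ is $t$-intermediate for $\mu_0,\mu_1$. Its density exceeds $1/b$ on $U$ and equals $\rho+\epsilon\kappa\rho'$ outside $U$. By \eqref{eq:spread}, either it has a smaller value of $\mathcal F$, or it is a minimiser with a larger set $U$. Both are impossible, so $\mathcal F(\mu)=0$.
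\end{proof}

\begin{remark}
The curvature conditions are used only through \eqref{eq:spread}, and $\mu'$ may have a singular part there. By Jensen's inequality, \eqref{eq:spread} also follows from the versions of $\tcd$ and $\tmcp$ based on the R\'enyi entropy \cite{Bren}. Theorems \ref{thm1} and \ref{thm2} therefore hold for these versions as well.
\end{remark}

\section{Maximisers of almost flat Sobolev metrics}\label{sec3}

In this section and the next, we work at unit scale. The number $\e>0$ is small, and $R_0\in(0,\frac1{100}]$ is fixed. We write $w^2_e/(N-n)$ with $w_e:=w\cdot e$, and read this quotient as $0$ if $N\in\{n,\infty\}$.

\begin{assumption}\label{ass}
The metric $g$ and the weight $V$ belong to $C^0\cap W^{1,2}(B_{20})$, the vector $e$ is future directed, and
\[
|g-\eta|\leq\e,\qquad|W|\leq\e,\qquad\int_{B_3}W\,\di x=0.
\]
We are given $A\in[0,\e]$, $w\in\R^n$ and $k\in\R$ with $|w|\leq A$ and $|k|\leq A^2$. If $N=n$, then $V$ is constant and $w=0$. We are in one of two cases.
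\begin{itemize}
\item[\rm(CD)] We set $a:=-w_e/(N-n)$, with $a:=0$ if $N\in\{n,\infty\}$, and we assume $|a|\leq A$.
\item[\rm(MC)] We have $N=n$, and we set $a:=-1$.
\end{itemize}
\end{assumption}

The flat model of our transport is given by the homotheties
\[
\iota_t(y):=(t-1)e+\alpha_ty,\qquad\alpha_t:=1+at,\qquad t\in[0,1].
\]
For $R\in[R_0,2R_0]$ and $i=0,1$, we define
\[
S_i:=\iota_i(\overline{B_R}),\qquad b_i:=\mm(S_i),\qquad\mu_i:=b_i^{-1}\mm|_{S_i},\qquad b(t):=\sfb^t_k(b_0,b_1).
\]
In case (MC) we have $S_1=\{0\}$ and $b_1=0$, and we take $\mu_1:=\delta_0$. In both cases,
\begin{align}\label{eq:chord}
|y-x-e|\leq5R_0\leq\tfrac1{16}\qquad\text{for }x\in S_0,\ y\in S_1.
\end{align}

We isolate the properties of a proper time parametrised maximiser that survive uniform limits of the metric.

\begin{definition}\label{def:weak}
A \emph{weak maximiser} is a pair $(\lambda,\gamma)\in[\frac12,2]\times(\overline{B_3})^{\D}$ such that the following hold for all $s<t$ in $\D$, where $\Delta:=\gamma_t-\gamma_s$.
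\begin{itemize}
\item[\rm(M1)] $\Delta\in\cC$.
\item[\rm(M2)] $\lambda^2(t-s)^2\leq-g(\gamma_s)(\Delta,\Delta)+4|\Delta|^2\sup\{|g(x)-g(\gamma_s)|:|x-\gamma_s|\leq2|\Delta|\}$.
\item[\rm(M3)] $L_g(\sigma)\leq\lambda(t-s)$ for every Lipschitz curve $\sigma\colon[s,t]\to B_{20}$ from $\gamma_s$ to $\gamma_t$ with $\|\dot\sigma-e\|_\infty<\frac14$.
\end{itemize}
An \emph{admissible plan of radius $R$} is a probability measure on weak maximisers, with expectation $\E$, such that:
\begin{itemize}
\item[\rm(P1)] $\gamma_0$ and $\gamma_1$ have laws $\mu_0$ and $\mu_1$.
\item[\rm(P2)] The law of $\gamma_t$ is at most $\mm/b(t)$ for all $t\in\D\setminus\{1\}$.
\item[\rm(P3)] In case {\rm(CD)}, $\E\lambda^q\geq\int L_g([x,y])^q\,\di\pi$ for every coupling $\pi$ of $\mu_0,\mu_1$.
\end{itemize}
\end{definition}

For fixed $s,t$, the conditions (M1)--(M3) are closed under convergence of $(\lambda,\gamma_s,\gamma_t)$ and uniform convergence of $g$. For (M3), this follows by adding a small affine function to $\sigma$.

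\begin{lemma}\label{lem:plans}
Suppose that $(B_{20},g,V)$ is an open subset of a weighted spacetime in which every causal curve with endpoints in $\overline{B_3}$ stays in $B_{20}$. Then
\begin{align}\label{eq:ell}
|\ell-1|\leq C(n)(R_0+\e)\quad\text{and}\quad\tfrac12\leq\ell\leq2\qquad\text{on }S_0\times S_1.
\end{align}
Suppose also that this spacetime satisfies $\tcd^e_q(K,N)$ in case {\rm(CD)}, or $\tmcp^e(K,n)$ in case {\rm(MC)}, and that $k\leq K\ell^2$ on $S_0\times S_1$. Then an admissible plan of radius $R$ exists.
\end{lemma}
\begin{proof}
Let $\sigma$ be a causal curve from $x\in\overline{B_3}$ to $x+\Delta\in\overline{B_3}$. Its velocity lies in $\cC$, so it stays in $\overline{B_{2|\Delta|}(x)}$. Let $\omega$ be the supremum of $|g-g(x)|$ on this ball. Then $|\dot\sigma|_g\leq|\dot\sigma|_G$ for the constant Lorentzian metric $G:=g(x)-4\omega(\di x^0)^2$. Segments maximise $L_G$, so
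\begin{align}\label{eq:upper}
\ell(x,x+\Delta)^2\leq-g(x)(\Delta,\Delta)+4\omega|\Delta|^2.
\end{align}
Together with \eqref{eq:chord} and $\ell(x,y)\geq L_g([x,y])$, this proves \eqref{eq:ell}.

When parametrised proportionally to $x^0$, the curves $\sigma$ are uniformly Lipschitz. For continuous metrics, uniform limits of such curves are causal and $L_g$ is upper semicontinuous \cite{Sae}. Hence $\ell$ is upper semicontinuous on $\overline{B_3}\times\overline{B_3}$. The set $J:=J^+(S_0)\cap J^-(S_1)$ lies in $B_3$, so it has the properties required in Section \ref{sec2}.

Fix $j\geq1$. We construct measures $\mu_t\leq\mm/b(t)$ for $t\in2^{-j}\mathbb Z\cap(0,1)$ that form a chain as in Lemma \ref{lem:chain}. In case (CD) we insert midpoints repeatedly. In case (MC) we insert the times in increasing order, each one between its predecessor and $1$. If $\mu_s,\mu_t$ are consecutive at some stage, then Lemma \ref{lem:chain} shows that all their optimal couplings are concentrated on $\{\ell>0,\ K\ell^2\geq k(t-s)^2\}$. Lemma \ref{lem:rajala} and \eqref{eq:semigroup} then provide the next measure.

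Glue the chain, put $\lambda:=\ell(\gamma_0,\gamma_1)$, and set $\gamma_t:=0$ at all other dyadic times. By Lemma \ref{lem:chain} and \eqref{eq:upper}, all conditions of Definition \ref{def:weak} hold at the times in $2^{-j}\mathbb Z$. The space $[\frac12,2]\times(\overline{B_3})^\D$ is compact and metrisable. Any narrow limit point of these laws as $j\to\infty$ is an admissible plan.
\end{proof}

We extend a weak maximiser to $[0,1]$ by taking left limits at non-dyadic times. Then (P2) holds for all $t<1$. By (M1), every linear form that is non-negative on $\cC$ is monotone along $\gamma$. Thus $\gamma$ is differentiable almost everywhere, and for $I=[s,t]$ we have
\begin{align}\label{eq:bv}
\gamma_t-\gamma_s=\int_I\dot\gamma\,\di\tau+\varsigma_I,\qquad\dot\gamma\in\cC,\quad\varsigma_I\in\cC.
\end{align}
Shrinking $[s,t]$ in (M2) to a point of differentiability gives
\begin{align}\label{eq:speed}
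-g(\dot\gamma,\dot\gamma)\geq\lambda^2\qquad\text{almost everywhere.}
\end{align}
The differentiability of causal paths and this comparison of the causal speed with $|\dot\gamma|_g$ are as in Ryborz \cite[Section 4]{Ryb}. We also need to rule out the singular part $\varsigma_I$.

To this end we use a maximal function along the curves, as Crippa and De Lellis \cite{CDL} do for Sobolev vector fields. Put $W_0(x):=W(x)-w\cdot x$ and $\bar g:=\fint_{B_3}g$, and define
\[
F(x):=\sup_{0<\rho\leq15}\fint_{B_\rho(x)}\big(|\nabla g|+|\nabla W_0|\big),\qquad x\in\overline{B_3}.
\]
For a continuous Sobolev function $h$, the Poincar\'e inequality on the balls $B_{2^{-j}\rho}(x)$ gives
\begin{align}\label{eq:telescope}
\fint_{B_\rho(x)}|h-h(x)|\leq C\rho\sup_{s\leq\rho}\fint_{B_s(x)}|\nabla h|\qquad\text{for every }x.
\end{align}
Consequently (cf.\ \cite{Haj}), for all $x,y\in\overline{B_3}$,
\begin{align}\label{eq:haj}
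|g(x)-g(y)|\leq C|x-y|\big(F(x)+F(y)\big),\qquad|g(x)-\bar g|+|W_0(x)|\leq CF(x).
\end{align}
Moreover, $|\Gamma|+|\nabla W_0|+|\nabla V-w|\leq CF$ almost everywhere.

In case (MC), the bound (P2) degenerates as $t\to1$, and we do not yet know how fast $\gamma_t$ approaches $0$. We therefore truncate:
\[
F^\gamma(t):=\begin{cases}F(\gamma_t)&\text{if }|\gamma_t|\leq6\alpha_t^\beta,\\0&\text{otherwise,}\end{cases}\qquad\beta:=\frac{2n-2}{2n-1}.
\]
The next proof compares chords on dyadic scales, a method familiar from H\"older Riemannian metrics \cite{LY}.

\begin{lemma}\label{lem:reg}
There is $c_0=c_0(n)>0$ with the following property. Let $\e\leq c_0$, and let $(\lambda,\gamma)$ be a weak maximiser with $\gamma_0\in S_0$, $\gamma_1\in S_1$ and $\|F^\gamma\|_{L^2(0,1)}\leq c_0$. Then $\gamma$ is Lipschitz, $|\dot\gamma-e|\leq\frac18$ almost everywhere, and $F^\gamma=F\circ\gamma$.
\end{lemma}
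\begin{proof}
Here, constants depend only on $n$. For a dyadic interval $I=[s,t]$, put
\[
v_I:=\frac{\gamma_t-\gamma_s}{|I|},\qquad f:=c_0|I|^{1/(2n-2)},\qquad\kappa:=f^{1/(2n+1)}.
\]
Assume that $|v_{I''}-e|\leq\frac18$ for all dyadic intervals $I''\supset I$. We will show that
\begin{align}\label{eq:halves}
|v_{I'}-v_I|\leq C\kappa^{1/2}\qquad\text{for both halves }I'\text{ of }I.
\end{align}
By (M1), the set $\gamma(I'')$ has diameter at most $3|I''|$ for each such $I''$.

\textbf{Claim 1.} There is $\tau_*\in I$ such that $G:=g(\gamma_{\tau_*})$ and $d(\tau):=|g(\gamma_\tau)-G|$ satisfy
\[
\fint_Id\,\di\tau\leq Cf,\qquad\fint_{B_{4|I|}(\gamma_{\tau_*})}|g-G|\leq Cf.
\]
\textit{Proof of claim 1.} Let $X:=\{\tau\in I:|\gamma_\tau|>6\alpha_\tau^\beta\}$. In case (CD), this set is empty. Consider case (MC). If $1\notin I$, then $I$ lies in the first half of a dyadic interval $I''\ni1$. So $|\gamma_\tau|\leq3|I''|\leq6\alpha_\tau$ on $I$, and $X$ is empty. If $1\in I$, then $\alpha_\tau^\beta<|I|/2$ on $X$. In all cases, $|X|\leq\frac12|I|^{1/\beta}$.

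Choose $\tau_*\in I\setminus X$ with $F(\gamma_{\tau_*})\leq2\fint_IF^\gamma\leq2c_0|I|^{-1/2}$. The second estimate follows from \eqref{eq:telescope}. For the first, use \eqref{eq:haj} on $I\setminus X$, the bound $d\leq2\e$ on $X$, and $\frac1\beta-1=\frac1{2n-2}\leq\frac12$.

\textbf{Claim 2.} $|v_I|_G\leq\lambda+C\kappa$.\\
\textit{Proof of claim 2.} For $z\in B_1$ and $u\in[0,1]$, let
\[
\sigma^z(s+u|I|):=\gamma_s+u|I|v_I+\kappa|I|u(1-u)z.
\]
For small $c_0$, these curves are competitors in (M3). They stay in $B_{4|I|}(\gamma_{\tau_*})$ and satisfy
\[
|\dot\sigma^z|_g\geq|v_I|_G-C\kappa-C|g(\sigma^z)-G|.
\]
We average over $z$. For $u\in[\kappa,1-\kappa]$, the point $\sigma^z$ is uniformly distributed on a ball of radius at least $\kappa^2|I|/2$. By claim 1, the average of $|g(\sigma^z)-G|$ is then at most $C\kappa^{-2n}f=C\kappa$. The remaining values of $u$ have measure $2\kappa$. Now (M3) gives the claim.

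\textbf{Claim 3.} With $\hat v:=v_I/|v_I|_G$, we have $\fint_I|\dot\gamma-\lambda\hat v|\,\di\tau+|\varsigma_I|/|I|\leq C\kappa^{1/2}$.\\
\textit{Proof of claim 3.} On $\cC$, the linear form $-G(\hat v,\cdot)$ is comparable to the Euclidean norm. Write $\dot\gamma=P\hat v+v^\perp$ with $G(\hat v,v^\perp)=0$. Then $|\dot\gamma|\leq CP$, and \eqref{eq:speed} gives
\begin{align}\label{eq:P}
\lambda^2+G(v^\perp,v^\perp)\leq P^2(1+Cd).
\end{align}
In particular, $P\geq\lambda-Cd$. Applying $-G(\hat v,\cdot)$ to \eqref{eq:bv} and using claim 2, we find
\[
\fint_I(P-\lambda)\,\di\tau-\frac{G(\hat v,\varsigma_I)}{|I|}=|v_I|_G-\lambda\leq C\kappa.
\]
With claim 1, it follows that $\fint_I|P-\lambda|\,\di\tau+|\varsigma_I|/|I|\leq C\kappa$. Finally, \eqref{eq:P} implies
\[
|v^\perp|\leq C\big(|P-\lambda|+|P-\lambda|^{1/2}+d^{1/2}\big),
\]
and averaging over $I$ proves the claim.

The vector $\varsigma_I$ is the sum of the corresponding vectors of the two halves, and both lie in $\cC$. Hence claim 3 implies \eqref{eq:halves}. The right hand sides of \eqref{eq:halves}, summed over all generations, amount to at most $Cc_0^{1/(4n+2)}$. Choose $c_0$ so that this is at most $\frac1{16}$. Starting from \eqref{eq:chord}, induction gives $|v_I-e|\leq\frac18$ for all dyadic $I$. So $\gamma$ is Lipschitz with $|\dot\gamma-e|\leq\frac18$. In case (MC), this yields $|\gamma_t|\leq2\alpha_t$. The truncation is therefore inactive in both cases.
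\end{proof}

\begin{lemma}\label{lem:geo}
In the situation of Lemma \ref{lem:reg}, assume that $\gamma_t$ is a Lebesgue point of $\nabla g$ for almost every $t$. Then $|\dot\gamma|_g=\lambda$, the velocity $\dot\gamma$ is absolutely continuous, and $\ddot\gamma=-\Gamma(\gamma)(\dot\gamma,\dot\gamma)$ almost everywhere.
\end{lemma}
\begin{proof}
The curve $\gamma$ is itself a competitor in (M3), so \eqref{eq:speed} forces $|\dot\gamma|_g=\lambda$ almost everywhere. Let $\phi\in C_c^\infty(0,1)$. For small $\rho>0$ and all $z\in B_1$, (M3) gives
\begin{align}\label{eq:quot}
\rho^{-1}\big(L_g(\gamma+\rho\phi z)-L_g(\gamma)\big)\leq0.
\end{align}
At a Lebesgue point $x$ of $\nabla g$, apply \eqref{eq:telescope} to $g$ minus its first order Taylor polynomial. This shows that
\[
\frac1{|s|}\fint_{B_1}\big|g(x+sz)-g(x)-sz^k\partial_kg(x)\big|\,\di z
\]
tends to $0$ as $s\to0$ and is bounded by $CF(x)$. Since $F\circ\gamma\in L^2$, dominated convergence shows that the left hand side of \eqref{eq:quot} converges in $L^1(B_1,\di z)$ to
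\[
-\frac{z^k}{\lambda}\int_0^1\Big(\dot\phi\,g_{kj}\dot\gamma^j+\frac12\phi\,\partial_kg_{ij}\dot\gamma^i\dot\gamma^j\Big)\di t.
\]
A linear function that is non-positive on $B_1$ vanishes. Thus $\frac{\di}{\di t}(g_{kj}\dot\gamma^j)=\frac12\partial_kg_{ij}\dot\gamma^i\dot\gamma^j$ weakly.

The mollifications of $\nabla g$ converge at Lebesgue points and are bounded by $CF$. Hence $g\circ\gamma$ is absolutely continuous with derivative $\dot\gamma^k\partial_kg(\gamma)$. The product rule now gives the geodesic equation.
\end{proof}

\section{Linearisation of the density bound}\label{sec4}

We keep Assumption \ref{ass}. Constants, including those in $O(\cdot)$, may now depend on $n,N,q$ and $R_0$. Errors are measured by
\[
\delta^2:=\int_{B_3}F(x)^2\,|x|^{\frac12-n}\,\di x,\qquad\cE:=\delta^2+\delta A+A^3.
\]
For $t<1$, define
\[
\theta_t:=\frac{t\alpha_1}{\alpha_t},\qquad H(t,\tau):=\frac{\min(t,\tau)(1-\max(t,\tau))}{\alpha_t}\in[0,1],\qquad\chi_a(\tau):=\alpha_\tau\int_0^1H(t,\tau)\,\di t.
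\]
For a function $h$ of time, we write
\[
[h]_t:=h(t)-(1-\theta_t)h(0)-\theta_th(1).
\]
In case (MC) we have $\theta_t=0$, so $h(1)$ plays no role. Since $1-\theta_t=(1-t)/\alpha_t$, a bounded function $h$ with $\alpha h\in W^{2,1}(0,1)$ satisfies
\begin{align}\label{eq:green}
[h]_t=-\int_0^1H(t,\tau)(\alpha h)''(\tau)\,\di\tau.
\end{align}
Let $\psi_R$ be the probability density on $\R^n$ proportional to $(R^2-|y|^2)^+$, and let $\psi:=\fint_{R_0}^{2R_0}\psi_R\,\di R$. Differentiating in $|y|^2$ shows that $\psi\in C^{1,1}$. For $\tau<1$, our test tensor is
\[
\Theta^a_\tau(x):=\chi_a(\tau)\,\alpha_\tau^{-n}\,\psi(y)\,(e+ay)\otimes(e+ay),\qquad y=\iota_\tau^{-1}(x).
\]

\begin{proposition}\label{prop:lin}
There are $\e_0>0$ and $C$, depending only on $n,N,q,R_0$, with the following property. Let $\e\leq\e_0$ and $\delta<\infty$, and assume that an admissible plan of radius $R$ exists for every $R\in[R_0,2R_0]$. Then
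\[
\int_0^1\cR[\Theta^a_\tau]\,\di\tau\geq k\int_0^1\chi_a\,\di\tau-C\cE.
\]
\end{proposition}

The strategy is as follows. Among probability measures with a given density bound, the second moment is smallest for the one that fills a ball. We compare this lower bound with the value of the second moment given by the geodesic equation. The comparison integrates $\Gamma$ against the unknown law of $\gamma_t$. The deficit in the moment inequality pays for replacing this law by the flat one.

\begin{proof}
Fix $R$ and an admissible plan, and write $\|\cdot\|$ for the $L^2$ norm with respect to the plan. We have $b(t)\geq\alpha_t^n/C$. By the choice of $\beta$,
\begin{align}\label{eq:kernel}
\int_0^1\alpha_t^{-n}\one_{\{|x|\leq6\alpha_t^\beta\}}\,\di t\leq C|x|^{\frac12-n}\qquad\text{for }x\in B_3.
\end{align}
Let $\Upsilon:=\|F^\gamma\|_{L^2(0,1)}$, and let $\cG$ be the set of weak maximisers to which Lemma \ref{lem:geo} applies. By (P2), almost every $\gamma$ spends zero time in a given null set. So (P2), \eqref{eq:kernel} and Chebyshev's inequality give
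\begin{align}\label{eq:bad}
\|\Upsilon\|\leq C\delta,\qquad\E\one_{\cG^c}\leq C\delta^2.
\end{align}
Put $Y_t:=\iota_t^{-1}(\gamma_t)$, with $Y_1:=Y_0$ in case (MC). Let $T:=\iota_1\circ\iota_0^{-1}$ and $D:=\gamma_1-T(\gamma_0)=\alpha_1(Y_1-Y_0)$. Then
\begin{align}\label{eq:vel}
\gamma_1-\gamma_0=e+aY_0+D,\qquad\text{and}\qquad|\dot\gamma_t-(\gamma_1-\gamma_0)|\leq C\Upsilon\ \text{ on }\cG.
\end{align}

\textbf{Step 1.} We show that $\|D\|^2\leq C\cE$.

In case (MC) we have $D=0$, so consider case (CD). In the variable $y\in B_R$, the densities of $T_\#\mu_0$ and $\mu_1$ are proportional to
\[
\exp\big(-w\cdot y-W_0(\iota_0y)\big)\quad\text{and}\quad\exp\big(-\alpha_1w\cdot y-W_0(\iota_1y)\big).
\]
They are bounded above and below, and by \eqref{eq:haj} they differ by $O(\delta+A^2)$ in $L^2$. The quadratic Wasserstein distance satisfies $W_2(\mu,\nu)\leq2\|\mu-\nu\|_{\dot H^{-1}(\mu)}$, see \cite{Pey}. With the Poincar\'e inequality on a ball, this gives $W_2(T_\#\mu_0,\mu_1)\leq C(\delta+A^2)$.

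Let $T'$ be the map $T$ followed by the Brenier map from $T_\#\mu_0$ to $\mu_1$. Put
\[
D':=T'(\gamma_0)-T(\gamma_0),\qquad\sigma_t:=(1-t)\gamma_0+tT'(\gamma_0),\qquad\Upsilon':=\Upsilon+\|F\circ\sigma\|_{L^2(0,1)}.
\]
Then $\|D'\|\leq C(\delta+A^2)$. The map $T'$ is the gradient of a convex function. Hence the density of $\sigma_t$ is bounded by the larger of the suprema of the two end densities \cite{McC97}. Thus $\|\Upsilon'\|\leq C\delta$.

Define $j(x):=-(g(x)-\bar g)(e,e)/(2|e|_{\bar g})$ and $\Lambda(v):=|v|_{\bar g}^q/q$. By \eqref{eq:haj}, for $|v-e|\leq\frac18$ we have
\[
|v|_{g(x)}=|v|_{\bar g}+j(x)+O\big(F(x)^2+F(x)|v-e|\big).
\]
Let $v_0:=e+aY_0$ and $Z:=\Upsilon'(\Upsilon'+A+|D|+|D'|)$. We integrate the expansion along $\gamma\in\cG$ and along $\sigma$. Using \eqref{eq:vel} and $L_{\bar g}(\gamma)\leq|\gamma_1-\gamma_0|_{\bar g}$, we get
\begin{align*}
\lambda^q/q&\leq\Lambda(v_0+D)+|e|_{\bar g}^{q-1}\int_0^1j(\gamma_t)\,\di t+CZ,\\
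L_g(\sigma)^q/q&\geq\Lambda(v_0+D')+|e|_{\bar g}^{q-1}\int_0^1j(\sigma_t)\,\di t-CZ.
\end{align*}
Since $|\gamma_t-\sigma_t|\leq|D|+|D'|+C\Upsilon$, the two integrals differ by at most $CZ$, by \eqref{eq:haj}. Outside $\cG$, the quantities $\lambda$, $L_g(\sigma)$, $\Lambda(v_0+D)$ and $\Lambda(v_0+D')$ are still bounded. So (P3) and \eqref{eq:bad} yield
\begin{align}\label{eq:opt}
0\leq\E\big[\Lambda(v_0+D)-\Lambda(v_0+D')\big]+C\delta\big(\delta+A+\|D\|+\|D'\|\big).
\end{align}
As $q<1$, the function $\Lambda$ is uniformly concave on $\overline{B_{1/8}(e)}$. Hence, for some $c>0$,
\[
\Lambda(v_0+D)-\Lambda(v_0+D')\leq\di\Lambda(v_0)(D-D')-c|D|^2+C|D'|^2.
\]
On $S_1$, the covector field $x\mapsto\di\Lambda(e+ax/\alpha_1)$ is the differential of a function $\Psi$ with $|\nabla^2\Psi|\leq CA$. At $T(\gamma_0)$ it equals $\di\Lambda(v_0)$. Both $T(\gamma_0)+D$ and $T(\gamma_0)+D'$ have law $\mu_1$, so $\Psi$ has the same expectation at these two points. Taylor's formula gives
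\[
\big|\E\,\di\Lambda(v_0)(D-D')\big|\leq CA\big(\|D\|^2+\|D'\|^2\big).
\]
We insert this into \eqref{eq:opt}. For small $\e_0$, the terms $CA\|D\|^2$ and $C\delta\|D\|$ can be absorbed, and Step 1 follows.

\textbf{Step 2.} We compute the second moment of $Y_t$.

Fix a smooth function $\zeta$ on $\R^n$ that equals $|y|^2$ on $B_{1/2}$, is at least $\frac14$ elsewhere, and is constant outside $B_1$. Put
\[
u:=R^2-\zeta,\qquad v:=e+ay,\qquad J_\tau(y):=\partial_ku(y)\,\Gamma^k_{ij}(\iota_\tau y)\,v^iv^j.
\]
Let $F_\tau:=F\circ\iota_\tau$ on $B_1$ and $F_\tau:=0$ elsewhere, and let $\delta_\tau:=\|F_\tau\|_{L^2(\R^n)}$. Then $|J_\tau|\leq CF_\tau$ almost everywhere. Since $|\iota_\tau y|\leq6\alpha_\tau^\beta$ on $B_1$, we have
\begin{align}\label{eq:Ft}
F_\tau(Y_\tau)\leq F^\gamma(\tau),\qquad\int_0^1\delta_\tau^2\,\di\tau\leq C\delta^2.
\end{align}
On $\cG$, the geodesic equation and \eqref{eq:green} give $[Y]_t=\int_0^1H(t,\tau)\Gamma(\gamma_\tau)(\dot\gamma_\tau,\dot\gamma_\tau)\,\di\tau$. With \eqref{eq:vel}, it follows that
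\[
|Y_t-Y_0|+|\dot\gamma_t-e-aY_t|\leq C(|D|+\Upsilon)\qquad\text{for all }t.
\]
So, by Taylor's formula, on $\cG$ we have
\[
[u(Y)]_t=\int_0^1H(t,\tau)J_\tau(Y_\tau)\,\di\tau+O(|D|^2+\Upsilon^2).
\]
Outside $\cG$, the left hand side is bounded and the integral is $O(\Upsilon)$. By \eqref{eq:bad}, both contribute $O(\delta^2)$ to the expectation. Let $f_\tau$ be the Lebesgue density of $Y_\tau$. Using Step 1, we obtain
\begin{align}\label{eq:moment}
[\E u(Y)]_t=\int_0^1H(t,\tau)\int J_\tau f_\tau\,\di y\,\di\tau+O(\cE).
\end{align}

\textbf{Step 3.} We eliminate the unknown densities $f_\tau$.

Define
\[
\bar f_t:=\frac{\alpha_t^n}{b(t)}e^{-W\circ\iota_t}\one_{B_R},\qquad h(t):=\int u\bar f_t\,\di y,\qquad Q(t):=h(t)-\E u(Y_t).
\]
By (P2), we have $f_t\leq C$ everywhere and $f_t\leq\bar f_t$ on $B_R$. Since $u\geq0$ on $B_R$ and $u\leq0$ elsewhere,
\[
Q(t)=\int|u|\,|\bar f_t-f_t|\,\di y.
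\]
By (P1), we have $Q(0)=0$, and $Q(1)=0$ in case (CD). Hence $Q(t)=[h]_t-[\E u(Y)]_t$.

By \eqref{eq:haj}, $b(t)=\alpha_t^n|B_R|(1+O(\delta+A))$. Therefore $|\bar f_\tau-|B_R|^{-1}|\leq C(F_\tau+\delta+A)$ on $B_R$. Thus, for a constant $C_1$,
\[
\Big|\int J_\tau f_\tau\,\di y-\fint_{B_R}J_\tau\,\di y\Big|\leq C_1\int F_\tau|\bar f_\tau-f_\tau|\,\di y+C\delta_\tau(\delta_\tau+\delta+A).
\]
We split the integral on the right according to whether $|u|\geq C_1F_\tau$. This gives
\[
C_1\int F_\tau|\bar f_\tau-f_\tau|\,\di y\leq Q(\tau)+C\int F_\tau\one_{\{|R^2-\zeta|<C_1F_\tau\}}\,\di y.
\]
Insert these bounds into \eqref{eq:moment}, and integrate the identity $Q(t)=[h]_t-[\E u(Y)]_t$ over $t$. As $H\leq1$, the finite term $\int_0^1Q$ cancels, and we are left with
\begin{align}\label{eq:elim}
0\leq\int_0^1\Big([h]_t-\int_0^1H(t,\tau)\fint_{B_R}J_\tau\,\di y\,\di\tau\Big)\di t+C\cE+C\cE_R,
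\end{align}
where $\cE_R:=\int_0^1\int F_\tau\one_{\{|R^2-\zeta|<C_1F_\tau\}}\,\di y\,\di\tau$. This inequality no longer involves the plan. For fixed $(\tau,y)$, the radii $R\in[R_0,2R_0]$ with $|R^2-\zeta(y)|<C_1F_\tau(y)$ have measure at most $CF_\tau(y)$. By \eqref{eq:Ft},
\begin{align}\label{eq:ER}
\fint_{R_0}^{2R_0}\cE_R\,\di R\leq C\delta^2.
\end{align}

\textbf{Step 4.} We expand $[h]_t$.

Put $\bar u:=\fint_{B_R}u$ and $k_*:=k+w_e^2/(N-n)$, and define
\[
\tilde h(t):=\frac{h(t)}{\bar u}=\frac{\alpha_t^n|B_R|}{b(t)}\int\psi_Re^{-W\circ\iota_t}\,\di y,\qquad\cW_R(t):=\int\psi_R\,W_0\circ\iota_t\,\di y.
\]
We claim that
\begin{align}\label{eq:h}
[\tilde h]_t=-[\cW_R]_t-k_*\int_0^1H(t,\tau)\alpha_\tau\,\di\tau+O(\cE+\delta_t^2).
\end{align}
Note that $\cW_R(t)=O(\delta_t)$ and $\delta_0\leq C\delta$.

\textit{Case} (MC). Here $\int_0^1H(t,\tau)\alpha_\tau\,\di\tau=\frac16(1-\alpha_t^2)$ and $b(t)=b_0\alpha_t^n\big(1+\frac k6(1-\alpha_t^2)+O(k^2)\big)$. Also, $|B_R|/b_0=1+O(\delta)$. Therefore
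\[
\tilde h(t)=\frac{|B_R|}{b_0}-\cW_R(t)-\frac k6(1-\alpha_t^2)+O(\cE+\delta_t^2),
\]
which gives \eqref{eq:h}.

\textit{Case} (CD). Here $\delta_t\leq C\delta$ for all $t$. Linear functions of $y$ have zero mean on $B_R$ and with respect to $\psi_R$. Hence
\[
\Delta:=\log(b_1/b_0)=na-w_e+O(\delta+A^2),\qquad\tilde h(0),\,\tilde h(1)=1+O(\delta+A^2).
\]
Up to affine functions of $t$ and errors $O(\cE)$, Taylor expansion gives
\[
\log\alpha_t^n\equiv\frac{t(1-t)}2na^2,\qquad\log b(t)\equiv\frac{t(1-t)}2\Big(k+\frac{\Delta^2}N\Big),\qquad\log\int\psi_Re^{-W\circ\iota_t}\,\di y\equiv-\cW_R(t).
\]
For $n<N<\infty$, the choice of $a$ gives $na-w_e=Na$. So $k+\Delta^2/N-na^2=k_*+O(\cE)$, and this also holds for $N\in\{n,\infty\}$. Thus, for an affine function $l$,
\[
\log\tilde h(t)=l(t)-\cW_R(t)-\frac{t(1-t)}2k_*+O(\cE).
\]
We may choose $l$ so that the error vanishes at $t=0,1$. Then $l=O(\delta+A^2)$. As $\log\tilde h$ is bounded, it follows that $\tilde h=1+\log\tilde h+O(\cE)$. Finally, $\theta_t=t+O(A)$ gives $[l]_t=O(\cE)$, and $\int_0^1H(t,\tau)\alpha_\tau\,\di\tau=\frac12t(1-t)+O(A)$. This proves \eqref{eq:h}.

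\textbf{Step 5.} We identify the Ricci tensor.

Divide \eqref{eq:elim} by $\bar u$, insert \eqref{eq:h}, and average over $R$. By \eqref{eq:Ft} and \eqref{eq:ER},
\begin{align}\label{eq:L}
\mathcal L:=-\int_0^1\Big([\cW]_t+\int_0^1H(t,\tau)\cJ(\tau)\,\di\tau\Big)\di t\geq k_*\int_0^1\chi_a\,\di\tau-C\cE,
\end{align}
where $\cW(t):=\int\psi\,W_0\circ\iota_t\,\di y$ and $\cJ(\tau):=\int\partial_k\psi\,\Gamma^k_{ij}(\iota_\tau y)v^iv^j\,\di y$.

Suppose for a moment that $W_0$ and the functions $\Gamma^k_{ij}$ are smooth. Since $\partial_t\iota_t(y)=v$ and $\partial v^i/\partial y^k=a\delta^i_k$, we have
\[
(\alpha\cW)''-\cJ=\int\psi\Big(\alpha_\tau\big(\partial_i\partial_jW_0+\partial_k\Gamma^k_{ij}\big)v^iv^j+2a\big(\partial_jW_0+\Gamma^k_{kj}\big)v^j\Big)\di y,
\]
with coefficients evaluated at $\iota_\tau y$. By \eqref{eq:green} and an integration by parts,
\begin{align}\label{eq:ident}
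\begin{split}
\mathcal L={}&-\int_0^1\!\!\int\Big(\Gamma^k_{ij}\partial_k(\Theta^a_\tau)^{ij}+\partial_iW_0\,\partial_j(\Theta^a_\tau)^{ij}\Big)\di x\,\di\tau\\
&+2a\int_0^1\frac{\chi_a(\tau)}{\alpha_\tau}\int\psi\,\big(\partial_jW_0+\Gamma^k_{kj}\big)v^j\,\di y\,\di\tau.
\end{split}
\end{align}
This identity holds in general. Indeed, we may mollify $W_0$ and $\Gamma^k_{ij}$ separately. The mollifications of $W_0$ converge uniformly, those of $\nabla W_0$ and $\Gamma$ are dominated by $CF$, and $|\nabla\Theta^a_\tau|\leq C\alpha_\tau^{-n}$. So \eqref{eq:Ft} allows us to pass to the limit.

Now $\partial_jW_0+\Gamma^k_{kj}=\partial_jV-w_j$. Hence the second line of \eqref{eq:ident} vanishes in case (MC) and is $O(A\delta)$ in case (CD). In the first line, we may replace $W_0$ by $W$, since their gradients differ by a constant. That line is then the first term of \eqref{eq:pairing}, integrated over $\tau$. In the second term of \eqref{eq:pairing}, we use $\Gamma=O(F)$ and $\nabla W,\nabla V=w+O(F)$. Altogether,
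\[
\int_0^1\cR[\Theta^a_\tau]\,\di\tau=\mathcal L-\frac{w_e^2}{N-n}\int_0^1\chi_a\,\di\tau+O(\cE).
\]
Together with \eqref{eq:L}, this proves the proposition.
\end{proof}

\section{Application to manifolds with Geroch--Traschen metrics}\label{sec5}

We now assume the hypotheses of one of the three main theorems. For Theorem \ref{thm1} we use case (CD). For Theorems \ref{thm2} and \ref{thm3} we use case (MC), with $V=0$ and $N=n$.

\begin{proposition}\label{prop:loc}
Fix a chart, a point $x_0$ in it, a unit timelike vector $e$ at $x_0$, and numbers $K'<K$ and $\vartheta>0$. Then there is a constant symmetric tensor $E$ with $|E-e\otimes e|\leq\vartheta$ such that $E^{ij}(\Ric_N)_{ij}\geq K'$ as distributions on a neighbourhood of $x_0$.
\end{proposition}
\begin{proof}
After an affine change of coordinates, and after replacing $e$ by $-e$ if necessary, we may assume that $x_0=0$, that $g(0)=\eta$, and that $e=(1,0,\ldots,0)$ is future directed. For Theorem \ref{thm3}, we use $e$ to orient time near $0$. Choose $R_0$ with $4R_0^2\leq\vartheta$, and then $\e\leq\e_0$. We take both so small that $K'\leq K\ell^2$ for all values $\ell$ allowed by \eqref{eq:ell}.

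Let $\Omega$ be a small coordinate ball around $0$ on which $|g-\eta|\leq\e/4$. We choose a neighbourhood $\Omega'\Subset\Omega$ of $0$ as follows.
\begin{itemize}
\item For Theorems \ref{thm1} and \ref{thm2}, strong causality gives an $\Omega'$ such that causal curves with endpoints in $\Omega'$ stay in $\Omega$.
\item For Theorem \ref{thm3}, let $\Omega'$ be an open diamond of the constant metric with future cone $\cC$. For large $j$, the future cones of $g_j$ lie in $\cC$, so $(\Omega',g_j)$ is globally hyperbolic. A smooth globally hyperbolic $n$-dimensional spacetime with timelike Ricci curvature at least $K$ satisfies $\tmcp^e(K,n)$, see \cite{McC,CM}. So $(\Omega',g_j)$ does.
\end{itemize}
Fix $0\leq\varphi\in C_c^\infty(\Omega')$. Below, $p$ ranges over $\operatorname{supp}\varphi$, the scale $r>0$ is small, and constants are independent of $p$ and $r$.

\textbf{Step 1.} We rescale in approximate normal coordinates.

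Extend $U:=(g,V)$ from $\Omega$ to a compactly supported map in $C^0\cap W^{1,2}(\R^n)$. Let $U_r=(g_r,V_r)$ be its mollification at scale $r$, and let $\bar\Gamma$ be the Christoffel symbols of $g_r$ at $p$. On $B_{20}$, define
\[
\Xi(y):=y-\frac r2\bar\Gamma(y,y),\qquad\Phi:=p+r\Xi,\qquad\hat g:=r^{-2}\Phi^*g,\qquad\hat V:=V\circ\Phi-c.
\]
The constant $c$ is chosen so that the associated function $\hat W$ has zero mean on $B_3$. Put
\[
w:=r\nabla V_r(p),\qquad k:=K'r^2,\qquad A(p):=C_2\,r\big(1+|\nabla U_r(p)|\big),
\]
where $C_2$ is so large that $|w|$, $|k|^{1/2}$, $r|\bar\Gamma|$ and, in case (CD), $|a|$ are at most $A(p)$. As $U$ is uniformly continuous and $\nabla U\in L^2$,
\begin{align}\label{eq:A}
\sup_pA(p)\to0\ \text{ as }r\to0,\qquad\int A(p)^2\,\di p\leq Cr^2.
\end{align}
Hence, for small $r$ and all $p$, the map $\Xi$ is a diffeomorphism close to the identity, $\Phi(B_{20})\Subset\Omega'$, and $(\hat g,\hat V)$ satisfies Assumption \ref{ass} with $\e/2$ in place of $\e$.

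Admissible plans exist for all radii. For Theorems \ref{thm1} and \ref{thm2}, a causal curve with endpoints in $\Phi(\overline{B_3})$ stays in $\Omega$, where its velocity lies in $\cC$. So it stays in $B_{16r}(p)\subset\Phi(B_{20})$. The metric $r^{-2}g$ satisfies the synthetic condition with $Kr^2$ in place of $K$, and multiplying $\mm$ by a constant has no effect. Thus Lemma \ref{lem:plans} applies.

For Theorem \ref{thm3}, fix $p$ and $r$, and apply the same reasoning to $(\Omega',g_j)$ with the same map $\Phi$. For large $j$, this gives admissible plans for the metrics $r^{-2}\Phi^*g_j$. These metrics and their volume densities converge uniformly. The conditions of Definition \ref{def:weak} pass to the limit, so a narrow limit point of the plans is admissible for $\hat g$.

\textbf{Step 2.} We show that the errors satisfy $\int\cE(p)\,\di p=o(r^2)$.

Differentiating $\hat g=D\Xi^T(g\circ\Phi)D\Xi$ gives
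\[
\partial_k\hat g_{ij}=r\big(\partial_kg_{ij}-g_{lj}\bar\Gamma^l_{ki}-g_{il}\bar\Gamma^l_{kj}\big)\circ\Phi+O\big(r^2|\bar\Gamma|(|\nabla g|\circ\Phi+|\bar\Gamma|)\big).
\]
The bracket vanishes if $g$ and $\nabla g$ are replaced by $g_r(p)$ and $\nabla g_r(p)$. Let $\omega_r\to0$ be the sum of $\sup A$ and the largest oscillation of $U$ on balls of radius $30r$. We obtain
\[
|\nabla\hat g|+|\nabla\hat W-w|\leq Cr\big(|\nabla U-\nabla U_r|\circ\Phi+\xi_r(p)\big),
\]
where
\[
\xi_r(p):=\sup_{B_{30r}(p)}|\nabla U_r-\nabla U_r(p)|+\omega_r|\nabla U_r(p)|.
\]
The supremum is at most $C\fint_{B_{31r}(p)}|\nabla U-\nabla U(p)|$. By continuity of translations, $\xi_r\to0$ in $L^2$.

Let $\mathcal M_r$ be the Hardy--Littlewood maximal function of $|\nabla U-\nabla U_r|$. By the maximal inequality, it also tends to $0$ in $L^2$. We have $F\leq Cr(\mathcal M_r\circ\Phi+\xi_r(p))$, and therefore
\[
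\delta(p)^2\leq Cr^2\int_{B_4}\mathcal M_r(p+rz)^2|z|^{\frac12-n}\,\di z+Cr^2\xi_r(p)^2.
\]
The weight is integrable, so $\int\delta(p)^2\,\di p=o(r^2)$. With \eqref{eq:A} and the Cauchy--Schwarz inequality, this proves Step 2. In particular, $\delta(p)<\infty$ for almost every $p$.

\textbf{Step 3.} We integrate over $p$ and let $r\to0$.

Denote the pushforward of the test tensor under $\Xi$ by
\[
\Theta^{p,r}_\tau:=\Big(\frac{D\Xi\,\Theta^{a(p)}_\tau\,D\Xi^T}{\det D\Xi}\Big)\circ\Xi^{-1}.
\]
By the invariance properties of \eqref{eq:pairing}, the pairing of $\Theta^{a(p)}_\tau$ for $(\hat g,\hat V)$ equals $r^2\,\cR[r^{-n}\Theta^{p,r}_\tau(\frac{\cdot-p}r)]$, where $\cR$ now refers to $(g,V)$. Define
\[
T_{r,\tau}(x):=\int\varphi(p)\,r^{-n}\,\Theta^{p,r}_\tau\Big(\frac{x-p}r\Big)\di p.
\]
Let $a_0:=0$ in case (CD) and $a_0:=-1$ in case (MC), and put $\bar\chi:=\int_0^1\chi_{a_0}\,\di\tau>0$. Proposition \ref{prop:lin}, Step 2 and Fubini's theorem give
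\begin{align}\label{eq:avg}
\int_0^1\cR[T_{r,\tau}]\,\di\tau\geq K'\bar\chi\int\varphi\,\di x-o(1).
\end{align}
With $\alpha:=1+a_0\tau$, we have
\begin{align}\label{eq:diff}
|\Theta^{p,r}_\tau-\Theta^{a_0}_\tau|+|\nabla(\Theta^{p,r}_\tau-\Theta^{a_0}_\tau)|\leq CA(p)\,\alpha^{-n}\one_{B_{3\alpha}}.
\end{align}
Indeed, $\Theta^{a_0}_\tau$ is supported in $B_{2\alpha}$. For $m=0,1,2$, we have $|\nabla^m\Theta^{a_0}_\tau|\leq C\alpha^{1-n-m}$ and $|\nabla^m(\Xi-\mathrm{id})|\leq CA|y|^{2-m}$. In case (CD), we also use that $\Theta^a_\tau$ depends on $a$ in a Lipschitz way in $C^1$, because $\psi\in C^{1,1}$.

Split $T_{r,\tau}$ accordingly into the convolution of $\varphi$ with $r^{-n}\Theta^{a_0}_\tau(\cdot/r)$ and a remainder. The convolution converges in $C^1$ to $\chi_{a_0}(\tau)\varphi E$, where
\[
E:=\int\psi\,(e+a_0y)\otimes(e+a_0y)\,\di y,\qquad|E-e\otimes e|\leq4R_0^2\leq\vartheta.
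\]
By \eqref{eq:diff}, the remainder is bounded by $C\sup A$, which tends to $0$. By Young's inequality and \eqref{eq:A}, its gradient has $L^2$ norm at most $Cr^{-1}\|A\|_{L^2}\leq C$. So $T_{r,\tau}\to\chi_{a_0}(\tau)\varphi E$ uniformly and weakly in $W^{1,2}$, with bounds independent of $\tau$.

In \eqref{eq:pairing}, the coefficients of $\nabla\Theta$ are in $L^2_{\rm loc}$ and those of $\Theta$ are in $L^1_{\rm loc}$. Hence $\cR[T_{r,\tau}]$ converges boundedly to $\chi_{a_0}(\tau)\cR[\varphi E]$. Now \eqref{eq:avg} gives $\cR[\varphi E]\geq K'\int\varphi\,\di x$, as required.
\end{proof}

We can now prove the main results.

\begin{theorem}[Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}]
Under the hypotheses of any of the three theorems, $\Ric_N$ is a tensor valued Radon measure, and $\Ric_N\geq K$ in timelike directions in the sense of distributions.
\end{theorem}
\begin{proof}
We work in a chart. Given $x_0$, choose unit timelike vectors $e_1,\ldots,e_m$ at $x_0$ such that the tensors $e_l\otimes e_l$ form a basis of the symmetric tensors. For small $\vartheta$, the tensors $E_l$ given by Proposition \ref{prop:loc} still form a basis. Each distribution $E_l^{ij}(\Ric_N)_{ij}$ is bounded below near $x_0$, so it is a Radon measure there. Hence all components of $\Ric_N$ are Radon measures.

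Let $\nu:=|\Ric_N|+\mathcal L^n$, and write $\Ric_N=T\nu$ and $\mathcal L^n=T_0\nu$. By the Besicovitch differentiation theorem, $\nu$-almost every point $x_0$ is a Lebesgue point of $T$ and $T_0$ with respect to $\nu$. Fix such a point and any unit timelike vector $e$ at it. We evaluate the inequality of Proposition \ref{prop:loc} on balls shrinking to $x_0$, and get
\[
E^{ij}T_{ij}(x_0)\geq K'T_0(x_0).
\]
Letting $\vartheta\to0$ and $K'\to K$ yields $T(x_0)(e,e)\geq KT_0(x_0)$. By homogeneity, every smooth timelike vector field $X$ satisfies $T(X,X)+Kg(X,X)T_0\geq0$ at $\nu$-almost every point. This means that $\Ric_N(X,X)+Kg(X,X)$ is a non-negative measure.
\end{proof}

\phantomsection
\end{document}
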